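\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Prob}{\mathbb P}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hC}{\hat C}
\newcommand{\hS}{\hat{\mathcal S}}

\title{Optimal Error Rates for Hierarchical Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ward's hierarchical clustering is widely used to define groups that are then compared statistically. It is usually viewed as a greedy substitute for $K$-means, suited to spherical groups of equal spread. We show that in low dimensions it is statistically optimal far beyond that setting, including in cases where exact $K$-means is not. For log-concave mixtures with separated centers, its misclassification rate is at most that of the best supervised classifier with a margin of a constant number of noise radii, at every sample size. It attains the Bayes error exponent for Gaussian mixtures with unknown and unequal covariances, for Laplace mixtures, and for Poisson counts, with no tuning and no knowledge of the model. Two sharp results on inference after clustering follow. Classical two-sample inference after Ward's method is asymptotically exact once the overlap between the populations is polynomially smaller than $n^{-1/2}$, and this exponent cannot be improved. For two spherical Gaussian populations above the exact recovery threshold, we find the exact fraction of the log p-value that the selective test of Gao, Bien and Witten retains.
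\end{abstract}

\section{Introduction}

A comparison between two estimated clusters is informative to the extent that the clusters correspond to real populations. \citet{gao} showed how to test for a difference in means after agglomerative hierarchical clustering, and applied their test to cell types found by Ward's method \citep{ward}. Their guarantees concern the null hypothesis. Under the alternative, they used simulation to study how often the true groups are recovered, and how powerful the test is when they are. This leaves three questions. How accurate is hierarchical clustering when the populations overlap, and are neither spherical nor Gaussian? When is it accurate enough for ordinary two-sample inference to be trusted? And how much evidence does a selective test give up?

We answer these questions for Ward's method in low dimensions. Our model has fixed labels $z_1,\dots,z_n\in\{1,\dots,K\}$, where $K\ge2$, and independent observations
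\begin{equation}\label{eq:model}
X_i\sim P_{z_i},\qquad i=1,\dots,n,
\end{equation}
in $\R^q$. Each class $C_k=\{i:z_i=k\}$ has at least $wn$ members, for some $w>0$. Cutting Ward's dendrogram into $K$ clusters gives $\hC_1,\dots,\hC_K$, and the misclassification rate is
\[
\err=\min_{\pi}\frac1n\,\#\{i: i\notin\hC_{\pi(z_i)}\},
\]
where $\pi$ ranges over permutations of $\{1,\dots,K\}$.

One might expect Ward's method to be at best as accurate as $K$-means, whose objective it minimizes greedily. Both are usually motivated by spherical Gaussians with a common variance \citep{kamvar}. But consider two equally large classes on the line, drawn from $N(0,1)$ and $N(\Delta,9)$, with $\Delta^2=40\log n$. The exact $2$-means solution splits the line near $\Delta/2$, and misclassifies $n^{4/9+o(1)}$ observations. We will see that Ward's method, with probability tending to one, misclassifies none. It splits the data in the valley of the density, near $\Delta/4$.

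The reason is that the cost of a merge is roughly the size of the smaller cluster times the squared distance between the centroids. Clusters in a sparse region are small, so they are absorbed while the denser regions nearby are still finely divided. The centroids therefore retreat from a valley before any large cluster can reach across it. In this paper we make this mechanism precise for arbitrary data sets, and deduce that Ward's method attains the optimal error exponent in a wide range of models.

Optimal error exponents have previously been established for algorithms matched to a parametric model. Lloyd's algorithm \citep{lu} and spectral clustering \citep{loffler} are optimal for spherical Gaussians, and \citet{ndaoud} found the exact recovery threshold for two components. \citet{chenzhang} treat unequal covariances, and \citet{dreveton} treat Laplace and exponential family mixtures, in each case by iteratively fitting the assumed family from a good initial partition. Our results show that a single classical algorithm attains these exponents without being told the family, although several of those papers allow much larger dimension than we do.

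For Ward's method itself, the closest result is due to \citet{gross}. In any dimension, it recovers the optimal $K$-means partition when the clusters are balanced and the centers are more than $2+2\sqrt2$ cluster radii apart. \citet{zhao} give a related guarantee for well-separated spherical Gaussians, and \citet{borysov} study the limit of growing dimension. These results do not bound the error for overlapping populations. Single linkage and its robust variants find density valleys \citep{hartigan,chaudhuri}, but they recover level sets, and need pruning or tuning to produce $K$ groups. Packing arguments for agglomerative clustering go back to \citet{ackermann}, and \citet{bateni} prove a packing property for Ward's linkage; the first step of our Lemma~\ref{lem:local} is of this kind. To our knowledge, the rest of the argument is new, and no agglomerative linkage was previously known to attain the optimal misclassification exponent. Finally, work on inference after clustering has concentrated on validity under the null \citep{chenwitten,yun,wu,chengao}; see \citet{neufeld} for a review. The principle that sufficiently accurate clustering yields oracle inference is familiar from grouped panel models \citep{bonhomme,dzemski}.

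Section~\ref{sec:main} states the error bound and specializes it to Gaussian mixtures. Section~\ref{sec:det} presents the deterministic analysis behind it, and Section~\ref{sec:ext} extends the result to counts and other distributions. Section~\ref{sec:inf} treats inference after clustering, and Section~\ref{sec:disc} discusses limitations. All proofs are in the appendix.

\section{The error rate of Ward's method}\label{sec:main}

\subsection{A bound for log-concave mixtures}

Write $\B(y,s)$ for the closed Euclidean ball with center $y$ and radius $s$. We measure the difficulty of the problem by the mass that two populations can both place in one ball.

\begin{definition}[Overlap]
The overlap of $P_1,\dots,P_K$ at scale $s$ is
\[
\omega(s)=\max_{k\ne l}\ \sup_{y\in\R^q}\ \min\{P_k(\B(y,s)),\,P_l(\B(y,s))\}.
\]
\end{definition}

The overlap is a lower bound for supervised classification with a margin. Say that a classifier $\zeta:\R^q\to\{1,\dots,K\}$ errs with margin $s$ on a point $x$ of class $k$ if $\zeta(y)\neq k$ for some $y\in\B(x,s)$. For any $y$ and any $k\ne l$, the label $\zeta(y)$ differs from $k$ or from $l$. Hence every classifier, even one that knows $P_1,\dots,P_K$, errs with margin $s$ on some class with probability at least $\omega(s)$. Our main result says that Ward's method, which sees no labels, matches this bound.

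Given centers $\theta_1,\dots,\theta_K\in\R^q$, let $\Delta$ and $D$ be the smallest and largest distances between two of them.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $P_1,\dots,P_K$ in \eqref{eq:model} be log-concave. Let $r>0$, $0<\varepsilon\le1/2$, and $L\ge Cq\log[q\{D/r+\log(1/\varepsilon)\}]$. Suppose that
\[
\text{\rm(i) } P_k(\B(\theta_k,r))\ge1-e^{-L}\text{ for all }k,\qquad
\text{\rm(ii) } \Delta\ge \frac{104\,r}{\sqrt w},\qquad
\text{\rm(iii) } \omega(1604\,r)<\varepsilon.
\]
Then, for every $n$, we have $\Prob(\err\le\varepsilon)\ge1-e^{-L/8}$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. We have not tried to optimize the constants.

Condition (i) makes $r$ a noise radius. If each $P_k$ has mean $\theta_k$ and covariance at most $\sigma^2I_q$, then $r=4\sigma\sqrt q\,L$ suffices, by \eqref{eq:borell} below. For Gaussians, $r=\sigma(\sqrt q+\sqrt{2L})$ suffices. In neither case does $r$ grow with $n$, so the theorem applies to a fixed mixture as $n\to\infty$, however much the samples interpenetrate. When $\varepsilon<1/n$, the conclusion is exact recovery.

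\subsection{Interpreting the bound for Gaussian mixtures}

Let $P_k=N(\theta_k,\Sigma_k)$, where all eigenvalues of all $\Sigma_k$ lie in $[\sigma^2/\kappa^2,\sigma^2]$. Define
\begin{equation}\label{eq:S}
S=\min_{k\neq l}\ \min_{y}\ \max\left\{\|\Sigma_k^{-1/2}(y-\theta_k)\|,\ \|\Sigma_l^{-1/2}(y-\theta_l)\|\right\}.
\end{equation}
This is the Mahalanobis radius at which two of the concentration ellipsoids first touch. If every $\Sigma_k=\sigma^2I_q$, then $S=\Delta/(2\sigma)$.

\begin{corollary}\label{cor:gauss}
Let $b=2+q\kappa D/\sigma$ and $a=C'\kappa\sqrt{q\log b}$, for a suitable absolute constant $C'$. If $S\ge a/\sqrt w$, then with probability at least $1-b^{-q}$,
\[
\err\le\exp\{-(S-a)^2/2\}.
\]
On the other hand, every classifier errs on some class with probability at least $\frac12\exp\{-(S+1)^2/2-q\log(2\kappa\sqrt q)\}$.
\end{corollary}

The proof is in Appendix~\ref{app:gauss}. Suppose that $\kappa$ and $w$ are fixed, $S\to\infty$, and $q\log b=o(S^2)$. Then both bounds equal $\exp\{-(1+o(1))S^2/2\}$, so Ward's method attains the Bayes exponent. This is also the minimax exponent for clustering \citep{chenzhang,dreveton}. Recovery is exact, with probability tending to one, as soon as $S^2\ge(2+\eta)\log n$ for a fixed $\eta>0$. For spherical Gaussians in fixed dimension, this asks for centers just over $2$ cluster radii apart, where the radius is $\sigma\sqrt{2\log n}$. The constant $2$ is optimal \citep{ndaoud}, whereas the condition of \citet{gross} requires about $4.83$.

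In the example of the introduction, $S=\Delta/4$ and $S^2=2.5\log n$, so Ward's method is exact. The optimal $2$-means cost is $O_P(n)$, which forces each true mean to be within $O_P(1)$ of a fitted center. The $2$-means boundary is therefore $\Delta/2+O_P(1)$, and it misclassifies $n\exp\{-(1+o(1))\Delta^2/72\}=n^{4/9+o(1)}$ observations.

\section{Following the dendrogram through a valley}\label{sec:det}

In Sections \ref{sec:review}--\ref{sec:potential}, the data $x_1,\dots,x_n\in\R^q$ are arbitrary.

\subsection{A brief review of Ward's method}\label{sec:review}

Let $c_A$ be the centroid of a cluster $A$. Starting from singletons, Ward's method repeatedly merges a pair of clusters that minimizes
\[
d(A,B)=\frac{|A||B|}{|A|+|B|}\,\|c_A-c_B\|^2 .
\]
Ties may be broken by any rule that depends only on the indices and the dissimilarities. A merge of $A$ and $B$ has \emph{height} $h=d(A,B)$, \emph{mass} $b=\min\{|A|,|B|\}$, and \emph{length} $\ell=\|c_A-c_B\|$. These satisfy $b\ell^2/2\le h\le b\ell^2$. The update formula of \citet{lance},
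\[
d(A\cup B,E)=\frac{(|A|+|E|)\,d(A,E)+(|B|+|E|)\,d(B,E)-|E|\,d(A,B)}{|A|+|B|+|E|},
\]
shows that whenever $A$ and $B$ are merged,
\begin{equation}\label{eq:reducible}
d(A\cup B,E)\ge\min\{d(A,E),d(B,E)\}.
\end{equation}
The heights are therefore nondecreasing.

Let $\mathcal P(h)$ be the partition obtained by performing all merges of height at most $h$. We say that a partition produced by the algorithm is \emph{at height $h$} if all earlier merges have height at most $h$, and all pairs of its clusters satisfy $d\ge h$. Both $\mathcal P(h)$ and the partition just before a merge of height $h$ are at height $h$.

Fix a resolution $\rho$ and a radius $R$, with $0<\rho\le R$. Let $\Gamma$ and $Q$ satisfy
\begin{equation}\label{eq:Gamma}
\Gamma\ge\left(2^{10}qR/\rho\right)^{2q+3},\qquad Q=R^{-2}\sum_{i:\|x_i\|>R}\|x_i\|^2 .
\end{equation}
The factor $\Gamma$ is the price of our packing arguments, and $Q$ accounts for outliers.

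\subsection{Most observations stay near their centroids}

Call an observation \emph{displaced} in a partition if it is more than $\rho$ from the centroid of its cluster.

\begin{lemma}\label{lem:local}
In any partition at height $h>0$, at most $\Gamma(h/\rho^2+Q)$ observations are displaced.
\end{lemma}

The proof is in Appendix~\ref{app:local}. The bound does not involve $n$. It implies that a ball containing many more than $\Gamma(h/\rho^2+Q)$ observations still has a centroid nearby at height $h$.

\subsection{A potential function}\label{sec:potential}

Lemma~\ref{lem:local} does not rule out small clusters that linger in a valley and carry observations across it. The next result does.

\begin{lemma}\label{lem:potential}
Let $U_1,\dots,U_K\subseteq\B(0,R)$ be nonempty closed convex sets at pairwise distance at least $400\rho$, with union $U$. Suppose that, for some $m>0$,
\begin{enumerate}
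\item[\rm(a)] $\#\{i:x_i\notin U\}+Q\le m/(8\Gamma^{17})$, and
\item[\rm(b)] every ball $\B(y,\rho)$ with $y\in U$ contains at least $m$ observations.
\end{enumerate}
Let $m\rho^2/(8\Gamma)\le h\le m\rho^2/(4\Gamma)$. Then, in any partition at height $h$, every centroid is within $2\rho$ of $U$. Moreover, every merge of height $h$ has length at most $8\rho$.
\end{lemma}

The proof is in Appendix~\ref{app:potential}. Its key step is that, up to height $m\rho^2/(4\Gamma)$, no merge can increase
\[
\Psi=\sum_A|A|^{1/8}\,\{\dist(c_A,U)-\rho\}_+ .
\]
As the height grows, so do the cluster sizes, and the centroids are forced toward $U$. Applying Lemma~\ref{lem:potential} to a family of sets that shrink toward the modes controls the rest of the dendrogram.

\begin{theorem}\label{thm:det}
Let $H_1,\dots,H_K\subseteq\B(0,R)$ be at pairwise distance at least $400\rho$, and let $0<m_0\le m_1$. Suppose that, for every $m\in[m_0,m_1]$, there are nonempty closed convex sets $U_k(m)\subseteq H_k$ that satisfy {\rm(a)} and {\rm(b)} of Lemma~\ref{lem:potential}. Suppose also that
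\begin{enumerate}
\item[\rm(c)] the sets $U_k(m_1)$ have diameter at most $2\rho$, and are at pairwise distance at least $\rho\sqrt{40n/m_1}$.
\end{enumerate}
Then Ward's $K$ clusters can be numbered so that at most $m_0/4$ indices $i$ satisfy $x_i\in H_k$ and $i\notin\hC_k$ for some $k$.
\end{theorem}

The proof is in Appendix~\ref{app:det}. The sets $H_k$ need not be symmetric or similar in size, and the gaps between them need not lie halfway between the modes.

\subsection{From data sets to distributions}

The hypotheses of Theorem~\ref{thm:det} hold for samples from distributions whose mass rises quickly as one moves inward.

\begin{definition}[Steepness]\label{def:steep}
A distribution $P$ is $(\rho,R,\Lambda,\varepsilon)$-steep if $\int_{\|x\|>R}\|x\|^2\,dP\le R^2\varepsilon/\Lambda$, and if for every $t\in[\varepsilon,2/3]$ there is a nonempty closed convex set $U^t\subseteq\B(0,R)$ with
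\[
P(\R^q\setminus U^t)\le t/\Lambda\qquad\text{and}\qquad P(\B(y,\rho))\ge t\ \text{ for all }y\in U^t .
\]
\end{definition}

\begin{prop}\label{prop:steep}
Let $P_1,\dots,P_K$ be $(\rho,R,\Lambda,\varepsilon)$-steep, with $2\rho\le R$ and $0<\varepsilon\le1/2$. Suppose that $P_k(\B(\theta_k,\rho))\ge2/3$ for all $k$, that $\Delta\ge26\rho/\sqrt w$, and that $\omega(401\rho)<\varepsilon$. Then, for $\Gamma=(2^{10}qR/\rho)^{2q+3}$,
\[
\Prob(\err>\varepsilon)\le\frac{108\,\Gamma^{17}\log(1/\varepsilon)}{w^2\sqrt\Lambda}.
\]
\end{prop}

The proof is in Appendix~\ref{app:steep}. Theorem~\ref{thm:main} follows once we show that log-concave distributions are steep.

\section{Extensions to counts and other distributions}\label{sec:ext}

Steepness requires neither a density nor log-concavity. Recall that distributions $P^T$ satisfy a large deviation principle with rate function $V$ if, as $T\to\infty$,
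\[
\limsup T^{-1}\log P^T(F)\le-\inf_FV,\qquad \liminf T^{-1}\log P^T(G)\ge-\inf_GV
\]
for all closed $F$ and open $G$.

\begin{theorem}\label{thm:ldp}
Fix $q$, $K$ and $w$. For each $k$, let $P_k^T$ satisfy a large deviation principle with a convex rate function $V_k$ that has compact sublevel sets and vanishes only at $\theta_k$. Suppose that the $\theta_k$ are distinct, and that $\sup_T\int\|x\|^4dP_k^T<\infty$. Let
\[
I=\min_{k\ne l}\ \inf_y\ \max\{V_k(y),V_l(y)\}.
\]
Then $\Prob(\err\le e^{-vT})\to1$ for every $0<v<I$ and every sequence of sample sizes $n=n_T$.
\end{theorem}

The proof is in Appendix~\ref{app:ldp}. No classifier can guarantee an exponent above $I$ under these assumptions. Indeed, mixing an atom of mass $e^{-IT}$ at the minimizing $y$ into both $P_k^T$ and $P_l^T$ leaves the rate functions unchanged. In the following two examples, $I$ is the Bayes exponent of the model itself.

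\paragraph{Non-Gaussian noise.} Let $P_k^T$ have density proportional to $\exp\{-T\psi_k(x-\theta_k)\}$. Here $\psi_k$ is finite, convex, positive away from $0$, and positively homogeneous of some degree at least one. This includes Laplace and skewed noise, with a different shape for each class. Then $V_k=\psi_k(\cdot-\theta_k)$, and Laplace's method shows that the Bayes error is $e^{-(I+o(1))T}$.

\paragraph{Counts.} Let the features of an observation in class $k$ be independent Poisson counts with means $T\lambda_{kj}>0$, where the integer $T$ is the sequencing depth. Dividing the counts by $T$ does not change Ward's clusters. By Cram\'er's theorem \citep{dembo}, Theorem~\ref{thm:ldp} then applies with $V_k(y)=\sum_j\{y_j\log(y_j/\lambda_{kj})-y_j+\lambda_{kj}\}$ for $y\ge0$. The minimax theorem gives
\[
I=\min_{k\neq l}\ \max_{0\le s\le1}\ \sum_j\left\{s\lambda_{kj}+(1-s)\lambda_{lj}-\lambda_{kj}^s\lambda_{lj}^{1-s}\right\}.
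\]
Thus $TI$ is the Chernoff information, which is the optimal exponent \citep[Theorem 1]{dreveton}. Ward's method attains it on the raw counts, with Euclidean distance.

\section{Inference after clustering}\label{sec:inf}

\subsection{When classical inference is valid}

Suppose that $q$, $K$ and $w$ are fixed, and that $P_k$ is the law of $\theta_k+\xi_k$. Here $\xi_k$ has a fixed log-concave distribution with mean zero and nonsingular covariance $\Sigma_k$. The centers may depend on $n$, with $D$ at most a power of $\log n$. Let $\bar X_{\hC_k}$ and $\hat\Sigma_k$ be the sample mean and covariance of $\hC_k$. Let $\bar\mu_{\hC_k}$ be the average of $\theta_{z_i}$ over $\hC_k$, which is the target of \citet{gao}.

\begin{theorem}\label{thm:naive}
{\rm(a)} Suppose that $\omega((\log\log n)^2)\le n^{-1/2-\eta}$ for some fixed $\eta>0$. Then the clusters can be numbered so that, for all $k\ne l$,
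\[
\left(\frac{\hat\Sigma_k}{|\hC_k|}+\frac{\hat\Sigma_l}{|\hC_l|}\right)^{-1/2}\left\{\bar X_{\hC_k}-\bar X_{\hC_l}-(\theta_k-\theta_l)\right\}\ \Rightarrow\ N(0,I_q).
\]
The same holds with $\bar\mu_{\hC_k}-\bar\mu_{\hC_l}$ in place of $\theta_k-\theta_l$. For Gaussian noise, it suffices that $S^2\ge(1+\eta)\log n$.

{\rm(b)} Let $q=1$ and $K=2$, with equally large Gaussian classes of variance $\sigma^2$. If $S^2=2\tau\log n$ for a fixed $0<\tau<1/2$, then the coverage of the classical interval for $\bar\mu_{\hC_2}-\bar\mu_{\hC_1}$ tends to zero.
\end{theorem}

The proof is in Appendix~\ref{app:naive}. Under (a), the usual Welch test for any one feature is asymptotically exact, even if that feature is correlated with the features that separate the classes. The noise distributions need not be known, and nearly $\sqrt n$ observations may be misclassified. For Gaussians, the threshold $S^2=\log n$ is half of the threshold for exact recovery.

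\subsection{The cost of conditioning on the clusters}

Now let $K=2$ and $P_k=N(\theta_k,\sigma^2I_q)$, with $q$, $w$ and a known $\sigma$ held fixed. Set $\hat\phi=\|\bar X_{\hC_1}-\bar X_{\hC_2}\|$. Translate the two clusters along the line through their means until the means are a distance $\phi$ apart, and let $\hS$ be the set of $\phi\ge0$ for which Ward's method still returns $\hC_1$ and $\hC_2$. Let $\nu_0$ be the law of $s\chi_q$, where $s^2=\sigma^2(1/|\hC_1|+1/|\hC_2|)$. The Wald p-value and the selective p-value of \citet[Theorem 1]{gao} are
\[
p_{\rm Wald}=\nu_0([\hat\phi,\infty)),\qquad p_{\rm sel}=\frac{\nu_0(\hS\cap[\hat\phi,\infty))}{\nu_0(\hS)} .
\]

\begin{theorem}\label{thm:sel}
Let $\phi_*=\sigma\sqrt{8\log n}$, and suppose that $\Delta^2=\tau\phi_*^2$ for a fixed $\tau>1$. Then, in probability,
\[
\frac{\inf\hS}{\phi_*}\to1\qquad\text{and}\qquad\frac{\log p_{\rm sel}}{\log p_{\rm Wald}}\to1-\frac1\tau .
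\]
\end{theorem}

The proof is in Appendix~\ref{app:sel}. The selective test thus has power tending to one at every separation above the exact recovery threshold. To first order, conditioning subtracts $\phi_*^2$, the squared separation needed to recover the clusters, from the squared separation available as evidence.

\section{Discussion}\label{sec:disc}

In low dimensions, Ward's method locates the boundaries between populations as accurately, on the exponential scale, as a classifier that knows their distributions. It owes this to the order of its greedy merges, since the exact minimizer of the same objective lacks the property.

The results have limits. For Gaussians, the dimension must be small compared with the error exponent, so data with thousands of features are covered only after a projection to a few dimensions. A projection chosen independently of the data preserves log-concavity, but we have not treated projections estimated from the same data. The constants are large, and we have not studied numerically how soon the asymptotic behavior appears. We also take $K$ to be known. In particular, Theorem~\ref{thm:naive} gives no protection when a single population has been split in two, and a selective test is still needed to guard against that possibility.

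Two questions seem most worth pursuing. The first is whether the convexity in Definition~\ref{def:steep} can be replaced by smoothness, which would cover curved clusters and nonlinear transformations of counts. The second is the power of the selective test below the exact recovery threshold, where Ward's method is still highly accurate but $\hS$ depends on the fine structure of the dendrogram in the valley.

\appendix
\numberwithin{equation}{section}
\section{Proofs}

We repeatedly use the volume bound: a ball of radius $R$ in $\R^q$ contains at most $(1+2R/\delta)^q$ points at pairwise distance at least $\delta$.

\subsection{Proof of Lemma \ref{lem:local}}\label{app:local}

\paragraph{Outliers.} Call a cluster of the dendrogram \emph{remote} if $\|c_A\|>2R$, and call an observation \emph{stray} if it belongs to some remote cluster. By convexity of the norm, a remote cluster satisfies $R|A|\le\sum_{i\in A}(\|x_i\|-R)_+$. The maximal remote clusters are disjoint, and $\sum_i(\|x_i\|-R)_+\le RQ$. Hence there are at most $Q$ strays, and
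\begin{equation}\label{eq:stray}
\sum_{i\text{ stray}}(\|x_i\|+2R)\le4RQ .
\end{equation}
Call a merge \emph{regular} if each of its two clusters contains an observation that is not stray. Both centroids then lie in $\B(0,2R)$, so the length is at most $4R$.

\paragraph{Counting long merges.} We claim that, for all $u>0$ and $0<\delta'\le R$,
\begin{equation}\label{eq:count}
\begin{gathered}\text{the regular merges with mass at most $u$ and length above $\delta'$}\\ \text{have total mass at most }2u\,(7R/\delta')^q .\end{gathered}
\end{equation}
First consider those with mass in $(u/2,u]$, and select the smaller cluster of each (either one if the sizes are equal). The selected clusters are disjoint. Otherwise one of them would contain both clusters of another such merge, and so have more than $u$ members.

These merges have height above $h'=u\delta'^2/4$, so each selected cluster is a union of clusters of $\mathcal P(h')$. At least one cluster in this union contains an observation that is not stray. It has size at most $u$ and its centroid is in $\B(0,2R)$. Two clusters of $\mathcal P(h')$ of size at most $u$ satisfy $h'<d(A,B)\le(u/2)\|c_A-c_B\|^2$, so their centroids are more than $\delta'/\sqrt2$ apart. The number of merges is therefore at most $(1+4\sqrt2R/\delta')^q\le(7R/\delta')^q$. Applying this to $u,u/2,u/4,\dots$ and summing gives \eqref{eq:count}.

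\paragraph{The path of an observation.} Set
\[
\gamma=\frac1{2q+4},\qquad \delta=\frac{\gamma\rho}{24},\qquad N=(7R/\delta)^q,\qquad u_0=\frac{234\,RhN}{\rho\delta^2},
\]
and $\delta_j=\delta\,2^{-\gamma|j|}$ for $j\in\mathbb Z$. Since $1-2^{-\gamma}\ge\gamma/2$, we have $\sum_j\delta_j\le4\delta/\gamma=\rho/6$.

Follow the centroid of the cluster containing a non-stray observation, from the start up to the given partition. When this cluster, of size $a$, merges with one of size $a'$ at length $\ell$, the centroid takes a step of length $\ell a'/(a+a')$. If the merge has mass $b$, then
\begin{equation}\label{eq:step}
a\times(\text{step length})\le b\ell .
\end{equation}
Say that the step is in \emph{epoch} $j$ if $2^{j-1}u_0<a\le2^ju_0$. A step from a regular merge is \emph{short} if $\ell\le\delta_j$, and \emph{long} otherwise. We bound four kinds of steps.

\emph{Short steps.} We have $a'/(a+a')\le\min\{1,\log((a+a')/a)\}$, and all steps of an epoch but the last leave the size in that epoch. The short steps of epoch $j$ therefore have total length at most $(1+\log2)\delta_j\le2\delta_j$. Over all epochs, they total at most $\rho/3$.

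\emph{Long steps with $j\ge1$.} Such a merge has mass at most $2h/\delta_j^2$. By \eqref{eq:count} and \eqref{eq:step}, and since $\gamma(q+2)=1/2$, these steps have total length at most
\[
\sum_{j\ge1}\frac{4R}{2^{j-1}u_0}\cdot\frac{4h}{\delta_j^2}\Big(\frac{7R}{\delta_j}\Big)^q=\frac{32RhN}{u_0\delta^2}\sum_{j\ge1}2^{-j/2}\le\frac{78RhN}{u_0\delta^2}=\frac\rho3 .
\]

\emph{Long steps with $j\le0$.} Such a merge has mass at most $2^ju_0$. We now sum the step lengths over all non-stray observations, counting both sides of each merge. By \eqref{eq:count} and \eqref{eq:step}, the sum is at most
\[
\sum_{j\le0}2\cdot4R\cdot2^{j+1}u_0\Big(\frac{7R}{\delta_j}\Big)^q\le16Ru_0N\sum_{j\le0}2^{j/2}\le55Ru_0N .
\]

\emph{Steps from merges that are not regular.} The other cluster $A'$ consists of strays. Summed over all non-stray observations, one such merge contributes at most $|A'|\ell\le\sum_{i\in A'}(\|x_i\|+2R)$. Each stray lies in at most one such $A'$, because afterwards its cluster contains a non-stray. By \eqref{eq:stray}, the sum over all these merges is at most $4RQ$.

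A displaced observation is either stray, or has steps of the last two kinds totalling more than $\rho/3$. The number of displaced observations is thus at most
\[
Q+\frac3\rho(55Ru_0N+4RQ)\le788\Big(\frac{7R}{\delta}\Big)^{2q+2}\frac h{\rho^2}+\frac{13R}{\rho}\,Q .
\]
Since $7R/\delta\le1008\,qR/\rho$, both coefficients are at most $\Gamma$. \qed

\subsection{Proof of Lemma \ref{lem:potential}}\label{app:potential}

Let $M=m/(8\Gamma^{17})$ and $h_+=m\rho^2/(4\Gamma)$. Let $U_k^+$ be the closed $\rho$-neighborhood of $U_k$. These sets are convex and at pairwise distance at least $398\rho$. Write $g_A=\dist(c_A,\bigcup_kU_k^+)$, so that $\Psi=\sum_A|A|^{1/8}g_A$.

\paragraph{Step 1: clusters near $U$ are large.} In any partition at a height $h\in(0,h_+]$, every cluster satisfies
\begin{equation}\label{eq:size}
|A|\,(g_A+3\rho)^2\ge h .
\end{equation}
To see this, choose $y\in U$ with $\|y-c_A\|\le g_A+\rho$. By Lemma~\ref{lem:local} and (a), at most $m/2$ observations are displaced. By (b), at least $m/2$ observations therefore belong to clusters with centroids in $\B(y,2\rho)$. If one of these clusters is some $B\neq A$, then $h\le d(A,B)\le|A|(g_A+3\rho)^2$. Otherwise $|A|\ge m/2\ge h/\rho^2$. In both cases \eqref{eq:size} holds.

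\paragraph{Step 2: $\Psi$ does not increase.} Consider a merge of $A$ and $B$ with height $h\in(0,h_+]$ and length $\ell$. Suppose that $\lambda=|B|/(|A|+|B|)\le1/2$. Since $h=|A|\lambda\ell^2=|B|(1-\lambda)\ell^2$, inequality \eqref{eq:size} gives
\begin{equation}\label{eq:gAB}
g_A+3\rho\ge\sqrt\lambda\,\ell,\qquad g_B+3\rho\ge\sqrt{1-\lambda}\,\ell .
\end{equation}
It suffices to prove that
\begin{equation}\label{eq:mono}
g_{A\cup B}\le(1-\lambda)^{1/8}g_A+\lambda^{1/8}g_B .
\end{equation}
If the same set $U_k^+$ is nearest to $c_A$ and to $c_B$, then convexity gives $g_{A\cup B}\le(1-\lambda)g_A+\lambda g_B$, and \eqref{eq:mono} follows.

Otherwise $g_A+g_B+\ell\ge398\rho$. Averaging the bounds $g_{A\cup B}\le g_A+\lambda\ell$ and $g_{A\cup B}\le g_B+(1-\lambda)\ell$ gives
\[
g_{A\cup B}\le(1-\lambda)g_A+\lambda g_B+2\lambda(1-\lambda)\ell .
\]
For $0\le u\le1$ we have $u^{1/8}-u\ge\frac78u^{1/8}(1-u)$. Applying this with $u=\lambda$ and $u=1-\lambda$ shows that \eqref{eq:mono} follows from
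\begin{equation}\label{eq:need}
(1-\lambda)^{-7/8}g_A+\lambda^{-7/8}g_B\ge\tfrac{16}7\,\ell .
\end{equation}
If $\ell\le100\rho$, then $g_A+g_B\ge2.98\,\ell$, which implies \eqref{eq:need}. If $\ell>100\rho$, then \eqref{eq:gAB} gives $g_A\ge(\sqrt\lambda-0.03)\ell$ and $g_B\ge0.95\sqrt{1-\lambda}\,\ell$. We also have $(1-\lambda)^{-7/8}\le2$. By the inequality between the arithmetic and geometric means, the left side of \eqref{eq:need} is at least
\[
0.95\cdot2\{\lambda(1-\lambda)\}^{-3/16}\,\ell-0.06\,\ell\ge(1.9\cdot4^{3/16}-0.06)\,\ell>2.4\,\ell .
\]
This proves \eqref{eq:need}.

\paragraph{Step 3: $\Psi$ is initially small.} Let $h_0=49MR^2$, which is less than $\Gamma^{16}M\rho^2=m\rho^2/(8\Gamma)$. Suppose that a cluster of $\mathcal P(h_0)$ had $\|c_A\|>2R$. Then $g_A+3\rho\le\|c_A\|+4R\le6(\|c_A\|-R)$, and Jensen's inequality would give
\[
|A|(g_A+3\rho)^2\le36\sum_{i\in A}(\|x_i\|-R)_+^2\le36QR^2<h_0,
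\]
contrary to \eqref{eq:size}. So every cluster of $\mathcal P(h_0)$ has $g_A\le3R$, and hence $|A|\ge M$ by \eqref{eq:size}.

If $g_A>0$, then every member of $A$ is displaced or lies outside $U$. By Lemma~\ref{lem:local} and (a), such clusters have total size at most $M+\Gamma(49MR^2/\rho^2+M)\le51\Gamma MR^2/\rho^2$. Using $|A|^{1/8}\le|A|M^{-7/8}$, we find that at $\mathcal P(h_0)$,
\begin{equation}\label{eq:Psi0}
\Psi\le153\,(R/\rho)^3\,\Gamma M^{1/8}\rho\le\tfrac12\Gamma^2M^{1/8}\rho .
\end{equation}

\paragraph{Step 4: conclusion.} Consider a partition at height $h\in[\Gamma^{16}M\rho^2,h_+]$. It is reached from $\mathcal P(h_0)$ by merges with heights in $(h_0,h_+]$, so it satisfies \eqref{eq:Psi0} by Step 2. If some cluster had $g_A\ge\rho$, then \eqref{eq:size} would give $|A|\ge h/(16g_A^2)$, and so
\[
\Psi\ge(h/16)^{1/8}g_A^{3/4}\ge\Gamma^2M^{1/8}\rho/\sqrt2,
\]
a contradiction. Thus every $g_A<\rho$, and every centroid is within $2\rho$ of $U$. Adding the two inequalities in \eqref{eq:gAB} shows that a merge of height $h$ has $\ell\le g_A+g_B+6\rho\le8\rho$. \qed

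\subsection{Proof of Theorem \ref{thm:det}}\label{app:det}

Let $h_*=m_0\rho^2/(8\Gamma)$ and $h^*=m_1\rho^2/(4\Gamma)$. Say that a cluster has \emph{type} $k$ if its centroid is within $2\rho$ of $H_k$. A cluster has at most one type, and by Lemma~\ref{lem:potential}, every cluster of $\mathcal P(h_*)$ has one.

By Lemma~\ref{lem:local} and (a), at most $m_0/4$ observations are displaced in $\mathcal P(h_*)$. Every other observation in $H_k$ belongs to a cluster of type $k$. The same is true of every other observation in $\B(y,\rho)$, for $y\in U_k(m_1)$. By (b), the clusters of type $k$ thus have total size at least $m_1-m_0/4\ge m_1/2$. It remains to show that, from $\mathcal P(h_*)$ until only $K$ clusters are left, every merge joins two clusters of one type into a cluster of that type.

First consider a merge with height in $(h_*,h^*]$. Lemma~\ref{lem:potential} applies to it for some $m\in[m_0,m_1]$. The two centroids are within $2\rho$ of $\bigcup_kU_k(m)$ and within $8\rho$ of each other. They are therefore within $2\rho$ of the same set $U_k(m)$. By convexity, so is the new centroid.

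In $\mathcal P(h^*)$, the centroids of type $k$ lie in the $2\rho$-neighborhood of $U_k(m_1)$. This is a convex set of diameter at most $6\rho$, and merges within a type keep the centroids inside it. Let $\delta$ be the smallest distance between two of the sets $U_k(m_1)$, so that $\delta\ge400\rho$ and $m_1\delta^2\ge40n\rho^2$.

Suppose that more than $K$ clusters remain, and that $A$ and $B$ have different types, with $|B|\le|A|$. Then $d(A,B)\ge|B|(\delta-4\rho)^2/2\ge0.49|B|\delta^2$. If some other cluster $B'$ has the type of $B$, then $d(B,B')\le36|B|\rho^2<d(A,B)$. If not, then $|B|\ge m_1/2$ and $d(A,B)\ge9.8\,n\rho^2$. In that case another type has at least two clusters, and their dissimilarity is at most $(n/4)(6\rho)^2=9n\rho^2$. Either way, $A$ and $B$ are not merged. \qed

\subsection{Proof of Proposition \ref{prop:steep}}\label{app:steep}

We may assume that the stated bound is less than one, so that $w\sqrt\Lambda\ge2$. We apply Theorem~\ref{thm:det} at resolution $2\rho$, with
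\[
H_k=\{y\in\B(0,R):P_k(\B(y,\rho))\ge\varepsilon\}.
\]
If points of $H_k$ and $H_l$ were within $800\rho$ of each other, the ball of radius $401\rho$ about their midpoint would contradict $\omega(401\rho)<\varepsilon$. So the $H_k$ are separated as required.

Let $t_j=\frac23 2^{-j}$. Let $J$ be the largest $j\ge0$ with $t_j\ge\max\{\varepsilon,\sqrt\Lambda/n\}$, or $J=0$ if there is none. Then
\[
\varepsilon\le t_J<2\max\{\varepsilon,\sqrt\Lambda/n\},\qquad J+1\le3\log(1/\varepsilon).
\]
For $0\le j\le J$, let $U_k^j\subseteq H_k$ be the set that Definition~\ref{def:steep} provides for $P_k$ at level $t_j$, and let $N_j=\#\{i:X_i\notin U_{z_i}^j\}$. Since $\mathbb E(N_j+Q)\le2nt_j/\Lambda$, Markov's inequality gives
\begin{equation}\label{eq:E1}
N_j+Q\le\frac{nt_j}{16\,\Gamma^{17}\sqrt\Lambda},
\end{equation}
except with probability $32\Gamma^{17}/\sqrt\Lambda$.

For $j\ge1$, take a maximal $\rho$-separated subset of $U_k^j$. It has at most $\Gamma$ points. The number of observations of class $k$ within $\rho$ of any one of them is binomial, with mean at least $wnt_j\ge w\sqrt\Lambda$. By Chebyshev's inequality, it is at least $wnt_j/2$, except with probability $4/(w\sqrt\Lambda)$. If this holds at every point of the subset, then
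\begin{equation}\label{eq:E2}
\B(y,2\rho)\text{ contains at least }wnt_j/2\text{ observations, for all }y\in U_k^j .
\end{equation}
For $j=0$, note that two balls of probability at least $2/3$ must intersect. Hence $U_k^0$ has diameter at most $2\rho$ and lies in $\B(\theta_k,2\rho)$. In this case \eqref{eq:E2} follows from \eqref{eq:E1}, since $U_k^0$ contains at least $wn-N_0\ge wn/2$ observations. As $K\le1/w$, a union bound shows that \eqref{eq:E1} and \eqref{eq:E2} hold for all $j$ and $k$, except with the probability stated in the proposition.

On this event, the sets $U_k^j$ satisfy (a) and (b) for every $m\in[nt_j/(2\sqrt\Lambda),\,wnt_j/2]$. Because $w\sqrt\Lambda\ge2$, these intervals cover $[m_0,m_1]$, where $m_0=nt_J/(2\sqrt\Lambda)$ and $m_1=wn/3$. Condition (c) holds because the sets $U_k^0$ are at distance at least
\[
\Delta-4\rho\ge22\rho/\sqrt w\ge2\rho\sqrt{40n/m_1}.
\]
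By Theorem~\ref{thm:det}, at most $N_J+m_0/4\le m_0<\max\{n\varepsilon,1\}$ observations are misclassified. This number is an integer, so $\err\le\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Place the origin at $\theta_1$, and set
\[
\rho=4r,\qquad s_0=3+\log(1/\varepsilon),\qquad R=2D+2rs_0,\qquad\Lambda=e^{L/2}.
\]
We show that $P=P_k$, with center $\theta=\theta_k$, is $(\rho,R,\Lambda,\varepsilon)$-steep. By taking $C$ large, we may assume that $L\ge3$.

The lemma of \citet{borell} states that if $P$ is log-concave, and $F$ is a convex set symmetric about $\theta$ with $P(F)=p>0$, then for $s\ge1$,
\begin{equation}\label{eq:borell}
P\{x: x-\theta\notin s(F-\theta)\}\le p\left(\frac{1-p}p\right)^{(s+1)/2}.
\end{equation}
With $F=\B(\theta,r)$, condition (i) gives $P(\|x-\theta\|>sr)\le e^{-(L-1)s/2}$. Hence $P(\|x\|>uR)\le e^{-au}$ for $u\ge1$, where $a=(L-1)s_0\ge L+1+\log(1/\varepsilon)$. Integrating,
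\begin{equation}\label{eq:tail}
R^{-2}\int_{\|x\|>R}\|x\|^2dP\le e^{-a}(1+2/a+2/a^2)\le\varepsilon e^{-L}.
\end{equation}

The function $f(y)=P(\B(y,r))$ is log-concave and upper semicontinuous. For $t\in[\varepsilon,2/3]$, let $U^t=\{y:f(y)\ge te^{1-L}\}$. This set is closed and convex, and it contains $\theta$.

Along any ray from $\theta$, let $\psi(s)$ be the value of $-\log f$ at distance $s$. Then $\psi$ is convex and nonnegative. By (i), $\psi(0)\le1$ and $\psi(3r)\ge L$. The increments of a convex function are nondecreasing, so
\begin{equation}\label{eq:incr}
\psi(s)\ge\psi(s-3r)+L-1\qquad\text{for }s\ge3r .
\end{equation}
Iterating gives $\psi(s)\ge(L-1)\lfloor s/(3r)\rfloor$. It follows that $U^t\subseteq\B(\theta,2rs_0)\subseteq\B(0,R)$.

Let $y\in U^t$. If $\|y-\theta\|\le3r$, then $\B(y,4r)$ contains $\B(\theta,r)$, whose probability is at least $2/3\ge t$. Otherwise it contains $\B(y',r)$, where $y'$ is $3r$ closer to $\theta$ on the same ray. By \eqref{eq:incr}, $f(y')\ge e^{L-1}f(y)\ge t$. In both cases $P(\B(y,\rho))\ge t$.

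Next, $\B(0,R)\setminus U^t$ is covered by at most $(3R/r)^q$ balls of radius $r$ with centers in that set. Each of them has probability less than $te^{1-L}$. Together with \eqref{eq:tail}, this gives
\[
P(\R^q\setminus U^t)\le te^{-L}\{e(3R/r)^q+1\}.
\]
By (ii), we have $2\rho\le R\le\rho\{D/r+\log(1/\varepsilon)\}$ and $1/w\le(D/r)^2$. So if $C$ is large enough, the last display is at most $t/\Lambda$, and $108\,\Gamma^{17}w^{-2}\log(1/\varepsilon)\le e^{L/8}$. Conditions (i)--(iii) supply the other hypotheses of Proposition~\ref{prop:steep}, which gives the result. \qed

\subsection{Proof of Corollary \ref{cor:gauss}}\label{app:gauss}

Let $L=\max\{2C,8\}\,q\log b$ and $r=\sigma(\sqrt q+\sqrt{2L})$. Gaussian concentration gives (i). Choose $C'$ so large that $a>1604\,\kappa r/\sigma$, and let $\varepsilon=\exp\{-(S-a)^2/2\}$. Since $w\le1/2$, we have $S-a\ge(\sqrt2-1)a$, and so $\varepsilon\le1/2$.

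Taking $y$ to be a midpoint in \eqref{eq:S} shows that $S\le\kappa\Delta/(2\sigma)$. This gives (ii). It also gives $q\{D/r+\log(1/\varepsilon)\}\le b^2$, so $L$ is admissible.

For any $k\ne l$, a ball of radius $s\le S\sigma/\kappa$ is at Mahalanobis distance at least $S-\kappa s/\sigma$ from $\theta_k$ or from $\theta_l$. It therefore lies in a half-space at that distance, and
\begin{equation}\label{eq:omega}
\omega(s)\le\exp\{-(S-\kappa s/\sigma)^2/2\}.
\end{equation}
This gives (iii), and Theorem~\ref{thm:main} yields the upper bound.

For the lower bound, let $k$, $l$ and $y$ attain the minimum in \eqref{eq:S}. On the cube of side $2\sigma/(\kappa\sqrt q)$ centered at $y$, both densities are at least $(2\pi\sigma^2)^{-q/2}e^{-(S+1)^2/2}$. The error probabilities of any classifier on classes $k$ and $l$ sum to at least the integral of the smaller density. That integral is at least $(2\kappa\sqrt q)^{-q}e^{-(S+1)^2/2}$. \qed

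\subsection{Proof of Theorem \ref{thm:ldp}}\label{app:ldp}

Fix $v'\in(v,I)$. The sets $F_k=\{V_k\le v'\}$ are compact and disjoint. Choose $\rho>0$ so that they are more than $804\rho$ apart, and so that $\Delta\ge26\rho/\sqrt w$. Choose $\eta\in(0,1)$ so that $V_k(y)\ge3\eta$ whenever $\|y-\theta_k\|\ge\rho/3$. Choose $R\ge2\rho$ so that $\{V_k\le2v+3\}\subseteq\B(0,R-\rho)$ for all $k$. Set $\varepsilon=e^{-vT}$ and $\Lambda=e^{\eta T/2}$. The bound in Proposition~\ref{prop:steep} then tends to zero, so it is enough to check its hypotheses for large $T$.

The large deviation upper bound shows that every neighborhood of $\theta_k$ has $P_k^T$-probability tending to one. For $k\ne l$, a ball of radius $401\rho$ is at distance at least $\rho$ from $F_k$ or from $F_l$. Hence $\omega(401\rho)\le e^{-(v'-o(1))T}<\varepsilon$. By the Cauchy--Schwarz inequality and the bound on fourth moments,
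\[
\int_{\|x\|>R}\|x\|^2dP_k^T\le e^{-(v+3/2-o(1))T}\le R^2\varepsilon/\Lambda .
\]

For $t=e^{-uT}\in[\varepsilon,2/3]$, let $U^t$ be the closed $\rho/3$-neighborhood of $\{V_k\le u+\eta\}$. This is a convex subset of $\B(0,R)$. Suppose that one of the two remaining requirements of Definition~\ref{def:steep} failed along a sequence $T\to\infty$, at levels $t_T=e^{-u_TT}$. We may assume that $u_T\to u\in[0,v]$.

The complement of $U^{t_T}$ eventually lies in the closed set of points at distance at least $\rho/3$ from $\{V_k\le u+3\eta/4\}$. Its probability is thus at most $e^{-(u+3\eta/4-o(1))T}\le t_T/\Lambda$. So the first requirement holds.

For the second, let $y_T\in U^{t_T}$, and assume that $y_T\to y$. By lower semicontinuity, there is a point $y'$ with $\|y'-y\|\le\rho/3$ and $V_k(y')\le u+\eta$. If $\|y'-\theta_k\|\le\rho/3$, then $\B(y_T,\rho)$ eventually contains $\B(\theta_k,\rho/4)$, whose probability exceeds $2/3\ge t_T$. Otherwise, move $y'$ a distance $\rho/3$ toward $\theta_k$, to a point $y''$. As in \eqref{eq:incr}, convexity gives $V_k(y'')\le V_k(y')-3\eta\le u-2\eta$. The ball $\B(y_T,\rho)$ eventually contains the open ball of radius $\rho/4$ about $y''$. Its probability is therefore at least $e^{-(u-2\eta+o(1))T}\ge t_T$. So the second requirement holds too, which is a contradiction. \qed

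\subsection{Proof of Theorem \ref{thm:naive}}\label{app:naive}

\paragraph{Part (a).} Take $\varepsilon=2n^{-1/2-\eta}$, and let $L$ be a sufficiently large multiple of $\log\log n$. By \eqref{eq:borell}, condition (i) of Theorem~\ref{thm:main} holds with $r$ a constant multiple of $L$. Since $r=o((\log\log n)^2)$, condition (iii) holds for large $n$. So does (ii), because $\omega(\Delta+r)\ge1-e^{-L}$ forces $\Delta+r>(\log\log n)^2$. Thus $\err\le\varepsilon$ with probability tending to one.

By \eqref{eq:borell} and the assumption on $D$, the quantity $\max_{i,k}\|X_i-\theta_k\|$ is at most a power of $\log n$, with probability tending to one. Replacing $C_k$ by $\hC_k$ changes at most $n\varepsilon$ members. It therefore changes the sample mean and covariance by at most $\varepsilon$ times a power of $\log n$, which is $o(n^{-1/2})$. For the same reason, $\bar\mu_{\hC_k}=\theta_k+o_P(n^{-1/2})$ and $|\hC_k|/|C_k|\to1$. The claim follows from the central limit theorem for the true classes and Slutsky's lemma. The Gaussian condition follows from \eqref{eq:omega}.

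\paragraph{Part (b).} Let the centers be $\mp\Delta/2$, so that $\Delta^2=8\tau\sigma^2\log n$, and write $\xi_i=X_i-\theta_{z_i}$. On the line, Ward's clusters are intervals \citep{gross}. So $\hC_1$ and $\hC_2$ lie to the left and right of some threshold $\hat t$. The following statements hold with probability tending to one.

By Corollary~\ref{cor:gauss}, $\err\le n^{-\tau+o(1)}$. Each class has $n^{1-\tau/4+o(1)}$ members that lie more than $\Delta/4$ from its center in the direction of the other class. Hence $|\hat t|<\Delta/4$. Each class also has $n^{1-\tau+o(1)}$ members on the wrong side of $0$, so at least that many observations are misclassified, wherever $\hat t$ lies. A misclassified observation has $\xi_i>\Delta/4$ if it is in class 1, and $\xi_i<-\Delta/4$ if it is in class 2. Therefore
\[
(\bar X_{\hC_2}-\bar X_{\hC_1})-(\bar\mu_{\hC_2}-\bar\mu_{\hC_1})=O_P(n^{-1/2})+\Big(\frac1{|\hC_1|}+\frac1{|\hC_2|}\Big)\sum_{i\text{ misclassified}}|\xi_i|,
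\]
which is at least $n^{-\tau+o(1)}$. As in part (a), the sample variances tend to $\sigma^2$. The classical interval thus has length $O_P(n^{-1/2})$, and its coverage tends to zero. \qed

\subsection{Proof of Theorem \ref{thm:sel}}\label{app:sel}

By Corollary~\ref{cor:gauss}, the estimated clusters equal the true classes with probability tending to one. We may therefore define $\hat\phi$, $s$ and $\hS$ using the true classes. Then $s\asymp n^{-1/2}$ and $\hat\phi=\Delta+O_P(s)$. Fix a small $\eta>0$.

\paragraph{Lower bounds.} Let $W$ be the difference between the two sample means. The within-class residuals are independent of $W$, and their law is rotation invariant and free of the centers. Ward's method is invariant under rigid motions. It follows that $\hS$ is independent of $W$, with a law that does not depend on $\Delta$.

Let $\nu_{\Delta'}$ be the law of $\|W\|$ when the separation is $\Delta'$. The probability of exact recovery at that separation is then $\mathbb E\,\nu_{\Delta'}(\hS)$. By Corollary~\ref{cor:gauss}, $\nu_{\Delta'}(\hS)\to1$ in probability, both for $\Delta'=(1+\eta)\phi_*$ and for $\Delta'=(1+\eta)\Delta$. The first choice shows that $\inf\hS\le(1+2\eta)\phi_*$ with probability tending to one. For the second choice, we also have $\nu_{\Delta'}([\hat\phi,\infty))\to1$.

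Let $\Phi$ be the standard normal distribution function. By the Neyman--Pearson lemma applied to $W$, any Borel set $F$ with $\nu_{\Delta'}(F)\ge1/2$ has $\nu_0(F)\ge\Phi(-\Delta'/s)$. Hence, with probability tending to one,
\begin{equation}\label{eq:lower}
\nu_0(\hS)\ge\Phi\{-(1+\eta)\phi_*/s\},\qquad\nu_0(\hS\cap[\hat\phi,\infty))\ge\Phi\{-(1+\eta)\Delta/s\}.
\end{equation}

\paragraph{The left endpoint.} We next show that, with probability tending to one,
\begin{equation}\label{eq:left}
\hS\subseteq[(1-\eta)\phi_*,\infty).
\end{equation}
Write $\xi_i=X_i-\theta_{z_i}$. For $v\in\R^q$, let $\mathcal X(v)$ consist of the points $\xi_i$ for $i\in C_1$ and $\xi_i+v$ for $i\in C_2$. Up to a translation, the perturbed data set at distance $\phi$ equals $\mathcal X(v)$ for some $v$ with $\|v\|\le\phi+O_P(s)$.

Suppose that two points are each other's unique nearest neighbor. By \eqref{eq:reducible}, the first merge involving either of them joins them to each other. If they come from different classes and $n\ge3$, the classes are not recovered. So it suffices to find such a pair in $\mathcal X(v)$, simultaneously for all $\|v\|\le(1-\eta/2)\phi_*$.

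Fix such a $v$, and consider the cube of side $\sigma/\sqrt{\log n}$ centered at $v/2$. Below, constants may depend on $q$, $w$ and $\sigma$. On this cube, the densities of both classes are within constant factors of
\[
f_0=\exp\{-\|v\|^2/(8\sigma^2)\}\ge n^{-1+\eta/2}.
\]
Divide the cube into $N$ congruent subcubes, with $N\asymp nf_0(\log n)^{-q/2}$. Then $N\ge n^{\eta/3}$ for large $n$, and the side of a subcube is at least a constant times $1/n$. Call a subcube \emph{good} if it contains exactly two points, one from each class, and both are within a tenth of its side from its center. These two points are mutual nearest neighbors. For large $n$, they remain so when $v$ moves by at most $n^{-2}$.

By the Chernoff bound, each class has between $cN$ and $N/c$ points in the cube, for a constant $c>0$, except with probability $e^{-\Omega(N)}$. Condition on which points these are. They are then independent, and each has a density within constant factors of the uniform density on the cube. So each subcube is good with probability bounded away from zero. Moving one point changes the number of good subcubes by at most two. By the bounded differences inequality, there is a good subcube except with probability $e^{-\Omega(N)}$. A union bound over an $n^{-2}$-net of values of $v$, which has polynomial size, proves \eqref{eq:left}.

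\paragraph{Conclusion.} As $x/s\to\infty$, both $\log\Phi(-x/s)$ and $\log\nu_0([x,\infty))$ equal $-(1+o(1))x^2/(2s^2)$. The numerator of $p_{\rm sel}$ is at most $p_{\rm Wald}$, and \eqref{eq:left} bounds its denominator from above. Combining these facts with \eqref{eq:lower}, and letting $\eta\to0$, gives $\inf\hS/\phi_*\to1$ and
\[
\log p_{\rm sel}=-(1+o_P(1))\frac{\Delta^2-\phi_*^2}{2s^2},\qquad\log p_{\rm Wald}=-(1+o_P(1))\frac{\Delta^2}{2s^2}.
\]
Their ratio tends to $1-1/\tau$. \qed

\end{document}
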